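\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Parity Is Necessary for the Global Bifurcation\\[1ex] of Recurrent States of Evolution Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
\noindent{\bf Abstract.} Consider the equation $u_t+Au=\lam u+g_\lam(u)$, where $A$ is a sectorial operator with compact resolvent and infinitely many eigenvalues. By results of Ward and of Li and Wang, invariant sets bifurcate globally from the trivial solution whether the crossing number is odd or even. We prove that for states which persist in time, the parity condition of Rabinowitz cannot be removed. Suppose that $m$ eigenvalues have crossed the imaginary axis. If $m$ is odd, every dissipative equation has a second equilibrium. If $m$ is even, we construct, for every such $A$, a smooth odd dissipative nonlinearity for which the unstable trivial solution is the only recurrent point, on any prescribed compact parameter interval free of crossings. It then carries the only invariant measure, and every solution converges to it in time average.

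We also show that the phenomenon occurs with finite codimension, and for polynomial vector fields on $\R^3$. In these examples every solution spends only a time $O(\log T)$ away from the unstable equilibrium up to time $T$, and this rate is optimal.

As an application we obtain a reaction-diffusion system of four species on an interval, with any prescribed distinct diffusion coefficients and globally stable kinetics, which is Turing unstable but has no stationary, periodic or recurrent pattern of any kind.

\medskip
\noindent{\bf 2010 MSC:} 34C23, 35B32, 35K57, 37C29, 37L40.
}

\section{Introduction}

A basic expectation in the theory of nonlinear evolution equations is that a state which loses its stability is replaced by another one. The new state may be stationary, periodic or chaotic, and in a dissipative system it is expected to exist however far the control parameter is pushed. This is why a linear instability is commonly read as a prediction of convection, of oscillation or of a spatial pattern.

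For stationary states the expectation is justified by the theorems of Krasnosel'skii and Rabinowitz \cite{Rab}, provided that an odd number of eigenvalues cross the imaginary axis. Without information on the nonlinearity this condition is sharp; see \cite{EL,Ize}. For periodic orbits there is the global Hopf theorem of Alexander and Yorke \cite{AY}, but a branch may end with its period tending to infinity.

Dynamic bifurcation theory avoids the parity condition by admitting general invariant sets. Ma and Wang \cite{MW} showed that an attractor can bifurcate locally with any crossing number, and Ward \cite{Ward} obtained global continua of bounded solutions from the Conley index. Li and Wang \cite{LW} considered the more restrictive class of compact invariant sets that do not contain the trivial solution. Assuming that the trivial solution is an isolated invariant set at the bifurcation value, they proved a Rabinowitz alternative for every nonzero crossing number: the branch of such sets either reaches the boundary of a given region or returns to the trivial solution.

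These results leave open whether anything new survives far from the bifurcation value. The weakest reasonable form of the question is the following. {\em If the trivial solution of a dissipative equation is hyperbolic and unstable, must there be some other recurrent point, or some other invariant measure?}

In this paper we answer this question for the equation
\begin{equation}\label{e1}
u_t+Au=\lam u+g_\lam(u),\qquad g_\lam(0)=0,\quad Dg_\lam(0)=0,
\end{equation}
on a real Banach space $E$. Here $A$ is sectorial, with compact resolvent and infinitely many eigenvalues.

First, we prove that the linear part forces a second recurrent point if and only if the number of unstable eigenvalues is odd (Theorem \ref{main}). For every $A$ and every even unstable dimension there is a smooth dissipative nonlinearity for which $0$ is the only recurrent point, on a whole interval of parameters. All the branches of \cite{LW} that start before this interval are then bounded, even though the eigenvalues all cross in the same direction.

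Second, we show that the phenomenon does not depend on flat cut-off functions or on infinitely many coincidences. It occurs in an open set of four-parameter families of odd vector fields on $\R^3$, and hence for polynomial vector fields (Theorem \ref{robust} and Corollary \ref{poly}).

Finally, we transfer it to a reaction-diffusion system with spatially homogeneous kinetics (Theorem \ref{turing}). Krause et al.\ \cite{K+} found numerically that a Turing instability may produce only a transient pattern when the kinetics has a second stable equilibrium. Our kinetics has a single, globally stable equilibrium, and no solution at all develops a lasting pattern.

The closest earlier results are of two kinds. Orbits that converge in time average to an unstable point are known from the figure-eight attractor, from quadratic maps \cite{HK} and from Cherry flows \cite{SV}; see \cite{GGS} for further examples. In those systems there are other invariant measures, carried for instance by the equilibria inside the figure eight. On the other hand, the plugs of Wilson \cite{Wil} and Kuperberg \cite{Kup} remove periodic orbits by modifying a flow in a box, but they leave other minimal sets behind. We also modify a flow in boxes, but we trap the orbits with the stable manifold of the unstable equilibrium itself. The resulting homoclinic set has to be contractible, and its design was suggested by Zeeman's dunce hat \cite{Zee}. The loops in Section 5 combine an orbit flip with a degenerate inclination flip, in the terminology of \cite{HS}. Realizing a vector field on a center manifold, as in Section 6, is a known method; see \cite{Pol}.

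Our examples are exceptional. We make no claim about generic nonlinearities, or about a fixed model such as the Navier--Stokes equations.

Section 2 contains preliminaries. Section 3 introduces the class of flows used in all the constructions. The parity theorem is proved in Section 4 and the result on finite codimension in Section 5. Section 6 treats the reaction-diffusion system.

\section{Preliminaries}

For nonnegative quantities, $a\lesssim b$ means $a\le {\rm const}\cdot b$. We write $a\asymp b$ if $a/b$ lies between two positive constants. The closed ball of radius $R$ about $0$ is $B_R$.

\subsection{Recurrence}

A semiflow is {\em dissipative} if it has a compact global attractor. A point is {\em recurrent} if it belongs to its own $\omega$-limit set.

\begin{definition}
A semiflow with equilibrium $0$ is recurrence-free if it is dissipative and $0$ is its only recurrent point.
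\end{definition}

\begin{lemma}\label{erg}
For a recurrence-free semiflow:
\begin{enumerate}
\item[(1)] the Dirac mass at $0$ is the only invariant Borel probability measure;
\item[(2)] every nonempty compact invariant set contains $0$;
\item[(3)] every solution satisfies $T^{-1}\int_0^T\|u(t)\|\,dt\to0$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\pf An invariant probability measure is carried by the attractor, and almost every point is recurrent by Poincar\'e's theorem. This gives (1). Every nonempty compact invariant set carries an invariant measure, and every limit of the time averages along a solution is invariant. Hence (2) and (3) follow from (1). \qed

\subsection{Inserting a jump into a flow}\label{jump}

Let $X$ be a smooth vector field with flow $\psi_t$. Let $\Sigma$ be a hypersurface such that $(x,t)\mapsto\psi_t(x)$ embeds $\Sigma\times[0,\delta]$; the image is called the {\em box}. Let $H_s$, $0\le s\le1$, be an isotopy of $\Sigma$ with $H_0={\rm id}$, supported in a subset of $\Sigma$ that is closed in the ambient space.

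Take a smooth $\chi:[0,\delta]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $\delta$. The curves $t\mapsto\psi_t(H_{\chi(t)}x)$ are the orbits of a vector field on the box, which extends smoothly by $X$. Outside the box, its solutions agree at all times with those given by this rule: follow $X$, and on arriving at $x\in\Sigma$ jump to $H_1x$. We say that the {\em jump} $H_1$ has been inserted at $\Sigma$, and we describe solutions by this rule.

\subsection{Linearization and center manifolds}

We use two known results. The first is Sternberg's theorem \cite{Ste} with finite smoothness and continuous dependence; see \cite{BK,Sell}.

\begin{lemma}\label{stern}
Let $\Lambda$ be a real diagonal matrix with rationally independent entries. There is an integer $q\ge3$ with the following property. Every vector field $X$ that vanishes at $0$ and is $C^q$-close to $\Lambda x$ on a given ball is carried into a diagonal linear field by a $C^3$ chart $\Phi_X$ on a fixed neighborhood of $0$. The map $X\mapsto\Phi_X$ is continuous from $C^q$ to $C^3$, and $\Phi_X={\rm id}$ for $X=\Lambda x$.
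\end{lemma}

If $X$ is odd, we replace $\Phi_X$ by its odd part, which also linearizes $X$.

The second is the global center manifold theorem; see \cite{CL,VI} and \cite[Chap.~6]{Hen}.

\begin{lemma}\label{cm}
Let $-L$ be sectorial with compact resolvent. Assume that $0$ is a semisimple eigenvalue of $L$ with spectral projection $P$, and that all other eigenvalues have negative real part. Let $N_\mu$ be smooth odd maps of the space into itself, depending smoothly on $\mu$ in a compact ball, whose derivatives of each positive order are bounded. Fix $q$.

Then for small $\ve>0$ the equation $u'=Lu+\ve N_\mu(u)$ has an invariant graph $\{a+\Theta(a):a\in\ker L\}$, with $\Theta$ odd and $P\Theta=0$. One has $\|D^j\Theta\|\lesssim\ve$ for $1\le j\le q$, and $\Theta$ is continuous in $\mu$ in $C^q_{\rm loc}$. Every solution is exponentially asymptotic to a solution on the graph.
\end{lemma}

\section{Flows with Reinjection}

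We begin with a planar flow in which a repeller is surrounded by a limit cycle, and add stable variables $z$. When an orbit crosses a certain segment, a first jump excites $z$. While $z$ decays, a second jump moves the planar variable to a prescribed position.

\subsection{The planar flow}

Let $M$ be a real $2\times2$ matrix whose eigenvalues have positive real part. Choose the Euclidean structure so that $\langle My,y\rangle\ge a_-|y|^2$ with $a_->0$, and put $a_+=\|M\|$. Take a smooth odd vector field $V$ on $\R^2$, with flow $\phi_t$, such that:
\begin{itemize}
\item $V(y)=My$ for $|y|\le1/2$, and $V(y)=-y$ for $|y|\ge11$;
\item $\langle V(y),y\rangle$ is positive for $0<|y|<7$ and negative for $|y|>7$;
\item in polar coordinates, $\theta'=\pi$ for $1\le r\le10$, and $r'=1$ for $1\le r\le6$.
\end{itemize}
Define
\[
\Gamma=\{(r,0):3\le r\le9\},\qquad F=\{\phi_t(r,0):3\le r\le3.1,\ 0\le t\le\tfrac34\},
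\]
\[
\Omega=\{|y|<8\}\setminus(\pm\Gamma\cup\pm F),\qquad \xi(r)=\phi_{1/2}(r,0).
\]
Then $0\in\Omega$, and $\xi(r)\in\Omega$ for $3.1<r\le8$. Every nonzero orbit of $V$ meets $\Gamma$. For $y\ne0$, let $\gamma(y)$ be the radius at which its forward orbit first meets $\pm\Gamma$.

Put $p(s,t)=\phi_{-t}(-s,0)$. Then $(s,t)$ are coordinates on the open set
\[
\{p(s,t):3<s<4,\ t>0\}\ \cup\ \{p(s,t):3<s<5,\ 0<t<1\},
\]
and $\gamma=s$ there. Let $G$ be this set with $F$ removed. Note that
\begin{equation}\label{coord}
\xi(r)=p(r+1,\tfrac12)\ \ (3\le r<4),\qquad F=p\big([4,4.1]\times[\tfrac14,1]\big).
\end{equation}
We have $G\subset\Omega$. Also $G\cap(-G)=\emptyset$, because orbits from $G$ meet $-\Gamma$ first. By \eqref{coord}, one can pass within $G$ from $s>4.1$ to $s<4$ through the strip $0<t<1/4$.

\subsection{The two jumps}

Let $Z=Z_1\oplus Z_2$ be an orthogonal sum of Euclidean spaces, where $Z_2$ may be zero. Let $C=C_1\oplus C_2$ satisfy $\langle Cz,z\rangle\ge c|z|^2$ with $c\ge1$, and let $S$ be the unit sphere of $Z_1$. We modify the product system
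\begin{equation}\label{prod}
y'=V(y),\qquad z'=-Cz
\end{equation}
using the following smooth data:
\begin{itemize}
\item a curve $\omega(r)\in S$ and a path of rotations $Q_r$ of $Z$, for $3\le r\le9$, with $Q_r=I$ for $r\le3.4$;
\item diffeomorphisms $h_\omega$ of $\R^2$, for $\omega\in S$, with $h_{-\omega}(-y)=-h_\omega(y)$, isotopic to the identity through such families supported in a fixed compact subset of $\Omega$.
\end{itemize}
The {\em reinjection curve} is
\[
Y(r)=h_{\omega(r)}(\xi(r)),\qquad 3.1<r\le8 .
\]

Put $v(r)=e^{C_1/2}\omega(r)$ and $\rho=1+\max|v|$, and let $0<\ve<1/(2\rho)$. Choose smooth functions $\chi_1(r)\in[\ve,1]$ and $\chi_2(r)\in[0,1]$ such that
\[
\chi_1=1\text{ near }3,\quad \chi_1=\ve\text{ for }r\ge3.05,\qquad
\chi_2=0\text{ for }r\le3.05,\quad \chi_2=1\text{ for }r\ge3.1 .
\]
There is a smooth family $K_r$, $3\le r\le9$, of diffeomorphisms of $Z$ supported in $B_{2\rho}$, equal to the identity for $r$ near $3$ and near $9$, with $|K_rz|\le\max(|z|,\rho)$ and
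\begin{equation}\label{K}
K_rz=\chi_1(r)Q_rz+\chi_2(r)v(r)\qquad(|z|\le\rho,\ r\le8).
\end{equation}
To obtain it, cut off the radial contraction and the rotation in $\rho\le|z|\le2\rho$. Follow them by a diffeomorphism, supported in $B_\rho$, that translates $B_{1/2}$ by $\chi_2v$. On $8\le r\le9$, retrace the family back to the identity.

We insert two jumps into \eqref{prod}.
\begin{itemize}
\item The {\em first jump} is $z\mapsto K_rz$ at $\Gamma\times Z$, together with its mirror image under $x\mapsto-x$, where $x=(y,z)$.
\item The {\em second jump} is $y\mapsto h_{z_1}(y)$ at $\{|z_1|=1\}$.
\end{itemize}
The boxes are taken so thin that the two modifications have disjoint projections to the $y$-plane, the second projection lying in $\Omega$. We obtain a smooth odd vector field $X$. It equals $(My,-Cz)$ near $0$, and
\begin{equation}\label{bdd}
X(y,z)+(y,Cz)\ \text{ is bounded, together with all its derivatives.}
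\end{equation}
In particular $X$ is dissipative.

An arrival at $\pm\Gamma\times Z$ is called an {\em event}. We record it by the values $(r,z)$ before the jump, after applying $x\mapsto-x$ if it occurs on $-\Gamma$. The next event, if there is one, is written $(r',z')$. An event is {\em admissible} if $r\le8$, $|z|\le\rho$ and $|z_1|\le1$.

\begin{lemma}\label{basic}
For small $\ve$ the following hold.
\begin{enumerate}
\item[(1)] A solution with finitely many events tends to $0$. After a time that is uniform on bounded sets of initial data, all events are admissible, with $r<8$ and $|z_1|<1$.
\item[(2)] After an admissible event with $r\le3.1$, one has $r'=r+1$ and $z'=e^{-C}K_rz$.
\item[(3)] After an admissible event with $r>3.1$, the second jump occurs at time $\frac12+O(\ve)$. It leaves the solution at a point $(\hat y,\hat z)$ with
\begin{equation}\label{dep}
\hat y=Y(r)+O\big(\ve|(Q_rz)_1|\big),\qquad|\hat z_1|=1,\qquad|\hat z_2|\le\ve|(Q_rz)_2| .
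\end{equation}
Here $\hat y$ is a smooth function of $\big(r,\ve(Q_rz)_1\big)$, and this function does not depend on $\ve$. The solution then follows \eqref{prod} until the next event.
\end{enumerate}
\end{lemma}

\pf For $|y|\ge8$ the variable $y$ follows $V$. It therefore enters the disc $|y|<8$ and stays there. The jumps do not increase $\max(|z|,\rho)$, so $z$ enters $B_\rho$ and stays there. Both entrance times are uniform on bounded sets.

Consider a later event. If $r<3.05$, the first jump only multiplies $z$ by a factor at most $1$. If $r\ge3.05$, then by \eqref{K} the linear flow gives $|z_1|\le e^{-c/4}+\ve\rho<1$ at time $3/4$. Until $z_1$ crosses $S$, the variable $y$ follows $V$, which needs time $1$ to reach $\pm\Gamma$ again. So $|z_1|<1$ at the next event and at all later ones. If instead no event with $r\ge3.05$ occurs during a time $c^{-1}\log(2\rho)$, then $|z|<1$ at the end of that time. This proves the second assertion of (1).

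If there are finitely many events, the solution eventually follows \eqref{prod} without meeting $\Gamma$. Then $y=0$ and $z\to0$.

If $r\le3.1$, any crossing of $S$ takes place while $y\in F$, where $h_\omega$ is the identity. This gives (2).

If $r>3.1$, the first jump gives $z_1=v(r)+\ve(Q_rz)_1$. The linear orbit of $v(r)$ meets $S$ transversally at $\omega(r)$ at time $1/2$, when $y=\xi(r)$. The crossing time and the crossing point depend smoothly on the initial value of $z_1$. This gives (3). \qed

\section{Global Bifurcation and Parity}

\subsection{Two unstable directions}

\begin{proposition}\label{two}
Assume $\dim Z_2\ge\dim Z_1\ge2$ and $c\ge\max(1,a_+^2/a_-)$. Then the data can be chosen so that $X$ is recurrence-free.
\end{proposition}

\pf {\em Step 1. Choice of the data.} Choose a smooth curve $Y$ such that:
\begin{itemize}
\item $Y(r)=\xi(r)$ for $3.1<r\le3.25$;
\item $Y(r)=p(s(r),t(r))\in G$ with $s(r)\ge3.8$ for $3.1<r<3.4$;
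\item $s(r)=3.8$ and $t(r)=1/(3.4-r)$ for $r$ just below $3.4$;
\item $Y(r)=0$ for $r\ge3.4$.
\end{itemize}
This is possible by \eqref{coord}. Just below $3.4$, $Y(r)$ is $e^{-t(r)M}$ applied to a fixed vector. Hence $Y$ is smooth and flat at $3.4$.

By isotopy extension there are smooth families $A_r$ and $\tilde A_r$ of diffeomorphisms, compactly supported in $\Omega$ and starting from the identity at $r=3.2$, that send $\xi(3.2)$ to $\xi(r)$ and to $Y(r)$ respectively. They are defined up to slightly beyond $r=8$, and can be taken equal for $r\le3.25$. Set $\hat h_r=\tilde A_rA_r^{-1}$, extended by the identity to all $r\le3.2$. Then $\hat h_r(\xi(r))=Y(r)$.

Since $\dim Z_1\ge2$, we can take for $\omega$ an embedded arc lying in an open set $U\subset S$ with $U\cap(-U)=\emptyset$. Choose a smooth function $\sigma$, compactly supported in $U$, with $\sigma(\omega(r))=r$ on $[3,8]$ and with maximum only slightly above $8$. Put $h_\omega=\hat h_{\sigma(\omega)}$ on $U$. Define $h_\omega$ by symmetry on $-U$, and as the identity elsewhere. The reinjection curve is then $Y$.

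Finally, choose $Q_r$ so that $Q_rZ_1\subset Z_2$ for $r\ge3.6$. Then
\begin{equation}\label{swap}
|(Q_rz)_1|\le|z_2|\qquad(r\ge3.6).
\end{equation}

{\em Step 2. Two planar estimates.} Put $k=a_+/a_-\ge1$. In the situation of Lemma \ref{basic}(3), the time from $(\hat y,\hat z)$ to the next event is at least $a_+^{-1}\log(1/(2|\hat y|))$. Since $c/a_+\ge k$,
\begin{equation}\label{deep}
|z'|\lesssim|\hat y|^k .
\end{equation}

Next, there is $c_0>0$ such that, for $3.1<r<3.4$,
\begin{equation}\label{label}
|y-Y(r)|\le c_0|Y(r)|^k\quad\Longrightarrow\quad\gamma(y)\ge3.6 .
\end{equation}
For $r$ bounded away from $3.4$ this follows from the continuity of $\gamma$ near the curve $Y$. For $r$ near $3.4$, write $Y(r)=e^{-tM}y_0$, where $y_0$ is the point of norm $1/4$ on the orbit $p(3.8,\cdot)$. Then $|Y(r)|\le e^{-a_-t}$, so $e^{a_+t}\le|Y(r)|^{-k}$. Thus $\phi_t(y)=e^{tM}y$ lies within $c_0$ of $y_0$, and \eqref{label} follows for small $c_0$.

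The constants in \eqref{deep} and \eqref{label} do not depend on $\ve$.

{\em Step 3. A decreasing quantity.} Define the {\em defect} of an admissible event by
\[
\Delta(r,z)=\begin{cases}|z|,&r<3.6,\\ |z_2|,&r\ge3.6.\end{cases}
\]
This function is lower semicontinuous. We claim that, for small $\ve$, the defect $\Delta'$ of the next event satisfies
\begin{equation}\label{half}
\Delta'\le\Delta/2 .
\end{equation}

{\em Case $r\le3.1$.} Here $r'\ge4$. Since $v(r)\in Z_1$ and $Q_r=I$, we get $\Delta'=|z_2'|\le e^{-c}|z|\le\Delta/2$.

{\em Case $3.1<r<3.4$.} Again $Q_r=I$. If $r'\ge3.6$, then \eqref{dep} gives $\Delta'=|z_2'|\le\ve\Delta$. If $r'<3.6$, then \eqref{label} and \eqref{dep} give
\[
|Y(r)|^k\lesssim|\hat y-Y(r)|\lesssim\ve\Delta .
\]
Hence $|\hat y|^k\lesssim\ve\Delta$, and $\Delta'\lesssim\ve\Delta$ by \eqref{deep}.

{\em Case $r\ge3.4$.} Now $Y(r)=0$, and $|(Q_rz)_1|\le\Delta$ by \eqref{swap} and the definition of $\Delta$. So $|\hat y|\lesssim\ve\Delta$, and again $\Delta'\lesssim\ve\Delta$ by \eqref{deep}.

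This proves \eqref{half}. The same cases show what happens when $\Delta=0$. If $r\ge3.4$, then $\hat y=0$ and there is no further event. If $r<3.4$, the next event has $r'\ge3.6$ and $\Delta'=0$, so it is the last.

{\em Step 4. Conclusion.} Suppose that $x\ne0$ is recurrent. It lies in the attractor, and by Lemma \ref{basic}(1) its orbit has infinitely many events, all admissible. Pick one with $r>3$. This point is recurrent and lies in the interior of a transversal section, so the later events accumulate at it. Their defects tend to $0$ by \eqref{half}. By lower semicontinuity the chosen event has defect $0$. It is then followed by at most one more event, which is a contradiction. \qed

\begin{remark}
An orbit on the unstable manifold of $0$ has defect $0$ at its first event. Hence the whole unstable manifold consists of homoclinic orbits. As $r$ increases to $3.4$, a single loop deforms continuously into two consecutive loops. This is the feature borrowed from the dunce hat, and it is what allows the homoclinic set to lie in a global attractor with no other recurrence.
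\end{remark}

\subsection{The parity theorem}

We regard \eqref{e1} as a semiflow on a fractional power space $E^\alpha$, $0\le\alpha<1$.

\begin{theorem}\label{main}
Let $A$ be sectorial, with compact resolvent and infinitely many eigenvalues. Let $I$ be a compact interval containing the real part of no eigenvalue of $A$. Let $m$ be the number of eigenvalues with real part less than $\min I$, counted with algebraic multiplicity.
\begin{enumerate}
\item[(1)] Suppose that $m$ is odd and $\lam\in I$. If $g_\lam$ is $C^1$ and bounded on bounded sets, and \eqref{e1} is dissipative, then \eqref{e1} has a nonzero equilibrium.
\item[(2)] Suppose that $m$ is even. Then there are maps $g_\lam:E\to E$, depending continuously on $\lam\in\R$, which are smooth, odd, globally Lipschitz, of finite-dimensional range and zero near $0$, such that \eqref{e1}
\begin{itemize}
\item is dissipative for all $\lam\le\max I$;
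\item has global attractor $\{0\}$ for all sufficiently negative $\lam$;
\item is recurrence-free for every $\lam\in I$.
\end{itemize}
\end{enumerate}
\end{theorem}

\pf Part (1) is classical. The indices of the equilibria add up to the Euler characteristic of the Conley index of the global attractor, which is $1$; see \cite{Ryb}. The index of $0$ is $(-1)^m=-1$, so $0$ is not the only equilibrium.

For (2) we may assume $m=2j>0$. By the real Schur form, the unstable subspace splits into planes $U_1,\dots,U_j$ on which $\lam-A$ is block lower triangular. Denote the diagonal blocks by $M_i+\lam$, and the other blocks by $N_{il}$ for $l<i$.

The real parts of the eigenvalues of $A$ tend to $+\infty$. So for each $i$ we can choose two finite-dimensional real spectral subspaces $Z_1^i$ and $Z_2^i$, with all the corresponding spectral sets disjoint, such that $M=M_i+\lam$ and $C=(A-\lam)|_{Z^i_1\oplus Z^i_2}$ satisfy the hypotheses of Proposition \ref{two}. Inner products chosen for $\lam=\min I$ on $U_i$, and for $\lam=\max I$ on $Z^i_1$ and $Z^i_2$, work for all $\lam\in I$.

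We take $V$ independent of $\lam$ on $|y|\ge1$, so that $\Gamma$, $F$ and $\Omega$ are fixed. All the other choices can be made smoothly in $\lam$, and the constants in the proof of Proposition \ref{two} are uniform on $I$. We obtain smooth families $X_{i,\lam}$ of recurrence-free fields on $U_i\oplus Z^i_1\oplus Z^i_2$.

Let $x_i=(y_i,z^i)$ be the component of $u$ in this space, and let $w$ be its component in the remaining spectral subspace. For $\lam\in I$, define $g_\lam$ so that \eqref{e1} reads
\begin{equation}\label{tri}
x_i'=X_{i,\lam}(x_i)+\Big(\sum_{l<i}N_{il}y_l,\,0\Big)\quad(1\le i\le j),\qquad w'=(\lam-A)w .
\end{equation}
That is, the $i$-th component of $g_\lam$ is $X_{i,\lam}$ minus its linear part at $0$. Thus $g_\lam$ has the stated regularity. By \eqref{bdd}, system \eqref{tri} is an exponentially stable linear equation plus a bounded term, so it is dissipative.

Let $u$ be recurrent. Then $w=0$, and $x_1$ is recurrent for $X_{1,\lam}$, so $x_1=0$. The equation for $x_2$ is now autonomous and $x_2$ is recurrent, so $x_2=0$. Continuing in this way gives $u=0$.

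Outside $I$, let $g_\lam$ equal its value at the nearest endpoint of $I$. Decreasing $\lam$ only improves the stability of the linear equation above, so dissipativity persists. Since $g_\lam$ has a fixed Lipschitz constant, Gronwall's inequality shows that $\{0\}$ is the global attractor for sufficiently negative $\lam$. \qed

In \cite{LW} a dynamic bifurcation branch is a component of the closure $\mathcal C$ of the union of all sets $K\times\{\lam\}$, where $K$ is compact and invariant and $0\notin K$.

\begin{corollary}
In Theorem \ref{main}(2), suppose that $I$ has interior points. Then $\mathcal C$ has no point over the interior of $I$. Every branch issuing from a point $(0,\lam_0)$ with $\lam_0<\min I$ is bounded.
\end{corollary}

\pf The first assertion follows from Lemma \ref{erg}(2). The attractors are uniformly bounded for $\lam\le\max I$, and they reduce to $\{0\}$ for very negative $\lam$. The second assertion follows. \qed

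\begin{remark}
This agrees with the theorem of \cite{LW}, which allows a branch to return to the trivial solution at a parameter where no eigenvalue crosses. The corollary shows that, for even $m$, no condition on the linear part can make one of these branches unbounded. Oddness of the nonlinearity does not help either.
\end{remark}

\section{Finite Codimension and Polynomial Systems}

We now show that, for suitable eigenvalues, four scalar conditions are enough. We say that a solution has property (L) if, for every neighborhood $N$ of $0$,
\[
\big|\{t\in[0,T]:x(t)\notin N\}\big|=O(\log T)\qquad\text{as }T\to\infty. \tag{L}
\]

\begin{theorem}\label{robust}
There are an integer $q$, numbers $R,\delta>0$, a closed ball $\mathfrak B\subset\R^4$ and a smooth family $X_\mu$, $\mu\in\mathfrak B$, of odd vector fields on $\R^3$ with the following properties.
\begin{enumerate}
\item[(1)] Near $0$, $X_\mu$ is a fixed diagonal linear field with two positive eigenvalues and one negative eigenvalue. Moreover $\langle X_\mu(x),x\rangle<0$ for $|x|\ge R$, and $X_\mu(x)=-x$ for $|x|\ge2R$.
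\item[(2)] Let $\tilde X_\mu$ be any continuous family of odd $C^q$ fields with
\[
\|\tilde X_\mu-X_\mu\|_{C^q(B_R)}\le\delta\qquad(\mu\in\mathfrak B).
\]
Then, for some $\mu$, the origin is a hyperbolic equilibrium of $\tilde X_\mu$ of unstable dimension two, it is the only recurrent point in $B_R$, and every solution in $B_R$ has property (L).
\end{enumerate}
\end{theorem}

\pf {\em Step 1. The family.} In Section 3 take $M={\rm diag}(1,b)$, $Z=Z_1=\R$, $C=c$, $\omega\equiv1$ and $Q_r\equiv I$. Here $0<b<1$, $c>9$, and $1,b,c$ are rationally independent.

By twisting $V$ in the annulus $1/2<|y|<1$, arrange that the negative $y_1$-axis near $0$ lies on the orbit $p(3.5,\cdot)$. Replacing $y_2$ by $-y_2$ if necessary, we may assume that the nearby orbits with $y_2<0$ have $\gamma>3.5$. By symmetry, so do the orbits near the positive $y_1$-axis with $y_2>0$.

Write $\eta=r-3.5$. Choose an embedded arc $Y:(3.1,8]\to\Omega$ such that:
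\begin{itemize}
\item $Y=\xi$ near $3.1$;
\item $Y\in G$ and $\gamma(Y)>3.5$ for $\eta<0$;
\item $Y=(\eta,\eta^3)$ for $\eta$ near $0$;
\item $Y=(\zeta,\zeta^3)$ for $\eta>0$, where $\zeta(\eta)$ is uniformly small, $\zeta'>0$ and $\zeta\le\eta$.
\end{itemize}
The linear flow carries $(\zeta,\zeta^3)$ to a point with fixed first coordinate and second coordinate $\asymp\zeta^{3-b}$. Hence
\begin{equation}\label{one}
\gamma(Y)-3.5>0\quad(\eta\ne0),\qquad\gamma(Y)-3.5\le\eta/2\quad(\eta>0).
\end{equation}

The arcs $\xi$ and $Y$ can both be shrunk into their common initial piece. Isotopy extension therefore gives a diffeomorphism $h$, isotopic to the identity with compact support in $\Omega$, such that $h\circ\xi=Y$. For small $\mu\in\R^4$, let $k_\mu$ be a diffeomorphism supported near $0$, with $k_0={\rm id}$, that near $0$ equals
\[
(y_1,y_2)\mapsto(y_1+\mu_0,\ y_2+\mu_1+\mu_2y_1+\mu_3y_1^2).
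\]
Let $X_\mu$ be the field of Section 3 with $h_1=k_\mu\circ h$. By \eqref{bdd} it points inward outside some ball $B_R$. We interpolate it convexly with $-x$ on $R\le|x|\le2R$. This gives (1).

The remaining constants are chosen in this order: $d$, $\eta_0$, $\ve$, and a $C^q$ neighborhood $\mathcal N$ of $X_0$ among odd fields, with $q$ from Lemma \ref{stern}. The implicit constants below do not depend on $\eta_0$, $\ve$ or $\mathcal N$. Events are now written $(\eta,z)$.

{\em Step 2. Exit and entry maps.} Fix a small cube $|y_1|,|y_2|,|z|\le d$ in the region where $X_0$ is linear. For $X_0$, the {\em exit map} from a neighborhood of the center of the face $y_1=d$ to $\Gamma\times Z$ satisfies
\begin{equation}\label{exit}
\eta'\asymp y_2,\qquad z'\asymp z .
\end{equation}
After an admissible event with $|\eta|\le\eta_0$, the orbit enters the cube through the face $z=d$, at a point $y=\Psi(\eta,z)$. We call $\Psi$ the {\em entry map}. By Lemma \ref{basic}(3), it is a fixed smooth function of $(\eta,\ve z)$, and
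\[
\Psi(\eta,0)=(\alpha_1\eta,\ \alpha_2\eta^3),\qquad\alpha_1=d^{-1/c},\quad\alpha_2=d^{-b/c}.
\]

For $\tilde X\in\mathcal N$ we define the cube in the chart of Lemma \ref{stern}. Its exit map is $C^3$-close to that of $X_0$. We change the coordinates $(\eta,z)$ on the section by a $C^3$-small diffeomorphism, depending continuously on $\tilde X$, so that the two exit maps coincide near the center of the face. For $X_\mu$ no change is needed. Then \eqref{exit} holds for $\tilde X$, and its entry map $\tilde\Psi$ is within $\ve$ of $\Psi$ in $C^3$ if $\mathcal N$ is small.

The map
\[
\kappa(\tilde X)=\big(\tilde\Psi_1,\ \tilde\Psi_2,\ \partial_\eta\tilde\Psi_2,\ \partial_\eta^2\tilde\Psi_2\big)(0,0)\in\R^4
\]
is continuous on $\mathcal N$, and
\[
\kappa(X_\mu)=(\alpha_1\mu_0,\ \alpha_2\mu_1,\ \alpha_2\mu_2,\ 2\alpha_2\mu_3).
\]
Take a small ball $\mathfrak B$ about $0$, and then a small $\delta$. By Brouwer degree, every family in (2) contains a field $\tilde X\in\mathcal N$ with $\kappa(\tilde X)=0$. We fix such a field. Taylor's formula shows that its entry point $y=\tilde\Psi(\eta,z)$ satisfies
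\begin{equation}\label{entry}
y_1=\alpha_1\eta\,(1+O(\ve))+O(\ve|z|),\qquad y_2=\alpha_2\eta^3(1+O(\ve))+O(\ve|z|).
\end{equation}
Write its eigenvalues as $a$, $\beta a$ and $-\nu a$. Then $\beta$ is close to $b$ and $\nu$ is close to $c$.

{\em Step 3. Reduction to the sequence of events.} The attractor of $X_0$ meets the section only where $r<8$ and $|z|<1$. By upper semicontinuity of attractors, all sufficiently late events of a solution of $\tilde X$ are admissible.

Every nonzero complete bounded orbit of $X_0$ has an event with $r>3.25$. Indeed, an orbit with no event has $z\equiv0$ and then $y\equiv0$, while an event with $r\le3.25$ is followed by one with $r>3.5$. By compactness, a complete orbit of $\tilde X$ in $B_R$ with no such event stays near $0$. It is then $0$, by hyperbolicity. Applied to $\omega$-limit sets, this shows that a solution of $\tilde X$ with finitely many events tends to $0$.

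It remains to study an infinite sequence of admissible events. Call an event {\em good} if $|\eta|^3>\sqrt\ve\,|z|$, and {\em bad} otherwise.

{\em Step 4. Good events.} First consider any admissible event with $|\eta|\ge\eta_0$. It is good when $\ve$ is small. By Lemma \ref{basic} and \eqref{one}, there is $\eta_*>0$, depending on $\eta_0$ but not on $\ve$, such that for $X_0$ and small $\ve$
\begin{equation}\label{far}
\eta'>\eta_*,\qquad\text{and}\qquad\eta'<\tfrac34\eta\ \text{ if }\eta\ge\eta_0 .
\end{equation}
These events form a compact set, and their next arrival is transversal, occurs in bounded time and lies in the interior of the section. So \eqref{far} also holds for $\tilde X$. The next event is good if $\sqrt\ve<\eta_*^3/2$.

Now consider a good event with $|\eta|\le\eta_0$. By \eqref{entry}, $y_1\asymp\eta$ and $y_2\asymp\eta^3$. The linear flow leaves the cube through the face $y_1=\pm d$, where $\pm$ is the sign of $\eta$, with
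\[
\pm y_2\asymp|\eta|^{3-\beta},\qquad|z|\asymp|\eta|^\nu .
\]
By \eqref{exit} and the odd symmetry, $\eta'\asymp|\eta|^{3-\beta}$ and $|z'|\lesssim|\eta|^\nu$. Since $3-\beta>2$ and $\nu>9>3(3-\beta)$, for small $\eta_0$ we obtain
\begin{equation}\label{near}
0<\eta'\le\eta^2,\qquad|z'|\le(\eta')^3 .
\end{equation}

Thus a good event is always followed by a good event with $\eta'>0$. By \eqref{far}, after finitely many steps \eqref{near} applies forever.

{\em Step 5. Bad events.} A bad event has $|\eta|\le\ve^{1/6}|z|^{1/3}$. By \eqref{entry}, its entry point satisfies $|y|\lesssim\ve^{1/6}|z|^{1/3}$. The orbit stays in the cube for a time at least $a^{-1}\log(d/|y|)$, so it leaves with third coordinate $O(|y|^\nu)$. It then stays close to an orbit of $V$ in the plane $z=0$ until its next event, which comes in bounded time.

Suppose that the next event is also bad. Then $\eta'$ is small, so the orbit left the cube near the center of a face $y_1=\pm d$. Hence \eqref{exit} gives
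\[
|z'|\lesssim|y|^\nu\lesssim\ve^{\nu/6}|z|^{\nu/3}.
\]
For small $\ve$ this yields $|z'|\le|z|^2/2$.

{\em Step 6. Conclusion.} Either some event is good or all events are bad. In both cases there is $c_1>0$ such that the $n$-th event satisfies
\[
|\eta_n|+|z_n|\le\exp(-c_12^n)\qquad\text{for large }n .
\]
By \eqref{entry}, the stay in the cube after the $n$-th event lasts at least a constant times $2^n$. So there are $O(\log T)$ events up to time $T$. Between two consecutive events the solution spends a bounded time outside any given neighborhood of $0$. This proves (L).

Finally, the events of a recurrent orbit accumulate at each of its own events with $r>3$. Such an event would have to be $(0,0)$. But \eqref{entry} sends $(0,0)$ into the stable manifold of $0$. Hence $0$ is the only recurrent point. \qed

\begin{corollary}\label{poly}
There is a recurrence-free polynomial vector field on $\R^3$ for which $0$ is hyperbolic and unstable, and all solutions have property (L).
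\end{corollary}

\pf Approximate $X_\mu(x)$ in $C^q(B_{2R}\times\mathfrak B)$ by a polynomial that is odd in $x$. Subtract $(2|x|/3R)^{2n}x$ from it. For large $n$ this term is $C^q$-small on $B_R$, and it dominates the polynomial outside $B_{2R}$. On $R\le|x|\le2R$ both terms point inward. So every solution enters $B_R$, and Theorem \ref{robust} applies. \qed

\begin{remark}
The dimension three is minimal, by Theorem \ref{main}(1), whose proof applies equally in finite dimensions, and the Poincar\'e--Bendixson theorem.

The rate in (L) is optimal as well. Consider any smooth dissipative field with a hyperbolic unstable equilibrium, and a small neighborhood $N$ of it. The points that stay in $N$ for a time $\tau$ have volume $O(e^{-c_1\tau})$. On an absorbing ball, the flow changes volumes by a factor at most $e^{c_2n}$ in time $n$. By the Borel--Cantelli lemma, for large $K$ almost every solution leaves $N$ during $[n,Kn]$ for all large $n$. Such a solution spends at least a constant times $\log T$ outside a smaller neighborhood up to time $T$.
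\end{remark}

\section{An Example}

The nonlinearity in Theorem \ref{main} is nonlocal in general. We now obtain the same behavior for the reaction-diffusion system
\begin{equation}\label{rd}
u_t=Du_{xx}+f(u)\quad(0<x<\pi),\qquad u_x(0,t)=u_x(\pi,t)=0,
\end{equation}
where $u\in\R^4$ and $D={\rm diag}(d_1,\dots,d_4)$. The phase space is $C([0,\pi],\R^4)$.

\begin{theorem}\label{turing}
Let $d_1,\dots,d_4$ be any distinct positive numbers. There is a smooth, odd, globally Lipschitz map $f:\R^4\to\R^4$ such that:
\begin{enumerate}
\item[(1)] $0$ is globally exponentially stable for the kinetics $u'=f(u)$;
\item[(2)] $0$ is a hyperbolic equilibrium of \eqref{rd} with exactly two unstable eigenvalues, both real and with eigenfunctions proportional to $\cos x$;
\item[(3)] \eqref{rd} is recurrence-free, and every solution has property (L) in the supremum norm.
\end{enumerate}
\end{theorem}

\subsection{The linear part}

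Put $P_\pm(s)=\prod_i(s\pm d_i)$, and define $b_i$ by the partial fraction expansion
\[
\frac{P_+(s)}{P_-(s)}=1+\sum_i\frac{b_i}{s-d_i}.
\]
Let $B$ be the rank-one matrix with entries $B_{ij}=-b_j$, and let $J=D+B$. The operator $L=D\partial_x^2+J$ acts on the mode $\cos kx$ by the matrix $\sigma D+B$, where $\sigma=1-k^2$. We have
\[
\det(s-\sigma D-B)=\prod_i(s-\sigma d_i)\,\Big(1+\sum_i\frac{b_i}{s-\sigma d_i}\Big).
\]

For $k=0$ this is $P_+(s)$. So $J$ has the eigenvalues $-d_i$.

For $k\ge2$ it equals $-\sigma^3(k^2P_--P_+)(s/\sigma)$, with $\sigma<0$. On the closed left half-plane, $P_-\ne0$ and $|P_+|\le|P_-|$. So there is no root with ${\rm Re}\,s\ge0$.

For $k=1$ the matrix is $B$. It has a three-dimensional kernel, and its remaining eigenvalue is $-\sum b_i=-2\sum d_i$.

Thus $L$ satisfies the hypotheses of Lemma \ref{cm}. Identify $\ker B$ with $\R^3$, and let $\Pi$ be the projection onto $\ker B$ along the range of $B$. Then $\ker L=\{a\cos x:a\in\R^3\}$, and the coordinate of $Pu$ is
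\[
a=\frac2\pi\int_0^\pi\Pi u(x)\cos x\,dx .
\]

\subsection{The nonlinearity}

With $X_\mu$ from Theorem \ref{robust}, define
\[
G_\mu(v)=\frac12\int_0^{\pi/2}\big[X_\mu(v\cos\theta)+DX_\mu(v\cos\theta)\,v\cos\theta\big]\,d\theta .
\]
This map is odd. Its derivatives of every positive order are bounded, because $X_\mu(x)+x$ has compact support. We claim that
\begin{equation}\label{abel}
\frac2\pi\int_0^\pi G_\mu(a\cos x)\cos x\,dx=X_\mu(a).
\end{equation}
Let $W_n=\int_0^{\pi/2}\cos^n\theta\,d\theta$. On a homogeneous polynomial of odd degree $n$, the first integral transform is multiplication by $(n+1)W_n/2$, and the second is multiplication by $4W_{n+1}/\pi$. The product is $1$, by Wallis's identity $(n+1)W_nW_{n+1}=\pi/2$. Approximation by odd polynomials in $C^1_{\rm loc}$ gives \eqref{abel}.

\medskip
\noindent{\bf Proof of Theorem \ref{turing}.} Take
\[
f(u)=Ju+\ve\,G_\mu(\Pi u)
\]
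with $\ve>0$ small. Since $J$ is stable and the second term has Lipschitz constant $O(\ve)$, a quadratic Lyapunov function for $J$ gives (1).

Note that $DG_\mu(0)=DX_\mu(0)$. The modes with $k\ne1$ remain stable for small $\ve$. On the mode $k=1$, the linearization is $\ve DX_\mu(0)$ on $\ker B$ and is negative on the range of $B$. This gives (2).

Now apply Lemma \ref{cm}. On the invariant graph, and in the time $\ve t$, the equation becomes
\[
a'=\tilde X_\mu(a):=\frac2\pi\int_0^\pi G_\mu\big(a\cos x+\Pi\,\Theta(a)(x)\big)\cos x\,dx .
\]
This is a continuous family of odd fields. By \eqref{abel} and the bounds on $\Theta$,
\[
\|\tilde X_\mu-X_\mu\|_{C^q(B_R)}\lesssim\ve,\qquad|\tilde X_\mu(a)-X_\mu(a)|\lesssim\ve|a|\quad(a\in\R^3).
\]
For small $\ve$, the second estimate shows that every solution of the reduced equation enters $B_R$. The first allows us to choose $\mu$ as in Theorem \ref{robust}(2). For this $\mu$ the reduced equation is recurrence-free, and all its solutions have property (L).

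The system \eqref{rd} is dissipative, and each of its solutions is exponentially asymptotic to a solution on the graph. Hence all its recurrent points lie on the graph, and property (L) passes to all its solutions. This proves (3). \qed

\begin{remark}
By Lemma \ref{erg}, the system in Theorem \ref{turing} has no nonzero steady state, no periodic or almost periodic pattern, and no chaotic invariant measure. Patterns appear only in bursts, whose total duration up to time $T$ is $O(\log T)$.

No dissipative system of two species on an interval has properties (1)--(3). For two species with stable kinetics, each mode has negative trace, and so has at most one unstable eigenvalue. Restricting to the multiples of the highest unstable mode gives unstable dimension one. The index argument of Theorem \ref{main}(1) then yields a nonconstant steady state. We do not know whether three species suffice.
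\end{remark}

\end{document}
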